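\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\tm}{\times}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Diffp}{\operatorname{Diff}_\partial}
\newcommand{\Homeop}{\operatorname{Homeo}_\partial}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\scan}{\operatorname{scan}}

\title[Higher grasper families and the stable stems]{Higher grasper families of spheres in $S^2\tm D^2$ and the stable stems}
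\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the spaces of framed circles in $S^1\tm D^3$ and of framed spheres in $S^2\tm D^2$ have a common factor $T$, complementary to the spaces of framed neat arcs and disks in $D^4$. For every $j\geq1$ the group $\pi_jT$ has a direct summand made of infinitely many copies of each stable stem $\pi_i^s$ with $0\leq i<j/2$. The same holds for disks in $D^4$, in nearly the same range. The resulting families of diffeomorphisms of $S^1\tm S^2\tm I$ lift to pseudo-isotopies, and remain independent as families of homeomorphisms. This extends a theorem of Fern\'andez, Gay, Hartman and Kosanovi\'c from the fundamental group to all homotopy groups. The proofs work in every dimension $d\geq4$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq4$ and a Hopf link $S\sqcup c\colon S^{d-2}\sqcup S^1\hookrightarrow S^d$, with exterior $X=S^1\tm S^{d-2}\tm I$. The main case is $d=4$. We study the group $\Diffp(X)$ together with the spaces of framed embeddings
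\begin{align*}
\cE_c&=\Emb(\nu S^1,S^1\tm D^{d-1}), & \cK_c&=\Emb_\partial(\nu D^1,D^d),\\
\cE_S&=\Emb(\nu S^{d-2},S^{d-2}\tm D^2), & \cK_S&=\Emb_\partial(\nu D^{d-2},D^d).
\end{align*}
Each symbol denotes the path component of the standard embedding. Isotopy extension gives maps $\delta_c\colon\cE_c\to B\Diffp(X)$ and $\delta_S\colon\cE_S\to B\Diffp(X)$.

For $d=4$, Fern\'andez, Gay, Hartman and Kosanovi\'c~\cite{FGHK} proved that every loop of circles can be traded for a loop of spheres with the same ambient extension. They obtained a split exact sequence
\begin{equation}\label{eq:FGHK}
0\to\pi_1\cE_c\xrightarrow{\ trade\ }\pi_1\cE_S\to\pi_1\cK_S\to0,
\qquad \pi_1\cE_c\cong\Z\tm\Z/2\tm\Z^\infty,
\end{equation}
and showed that $\Z^\infty$ consists of barbell diffeomorphisms that are pseudo-isotopic to the identity. Our first result lifts this sequence to spaces.

\begin{mainthm}\label{A}
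There is a connected H-space $T$ and weak equivalences
\begin{gather*}
\cE_c\simeq T\tm\cK_c,\qquad \cE_S\simeq T\tm\cK_S,\\
B\Diffp(X)\simeq T\tm\cK_c\tm\cK_S\tm B\Diffp(D^d),
\end{gather*}
under which $\delta_c$ and $\delta_S$ induce the inclusions of the factors on homotopy groups.
\end{mainthm}

Thus a class in $\pi_j\cE_c$ can be traded for a family of spheres exactly when it lies in $\pi_jT$, and for all $j\geq1$ there is a split exact sequence
\begin{equation}\label{eq:trade}
0\to\pi_jT\xrightarrow{\ trade\ }\pi_j\cE_S\to\pi_j\cK_S\to0.
\end{equation}
For $d=4$ one has $\pi_1\cK_c=0$, so the case $j=1$ is~\eqref{eq:FGHK}.

Theorem~\ref{A} is formal, and the main work lies in finding classes in~\eqref{eq:trade}. Write $\pi_i^s$ for the $i$-th stable homotopy group of spheres, and $A^\infty$ for the direct sum of countably many copies of $A$.

\begin{mainthm}\label{B}
Let $j\geq1$. In the following sums $i$ runs over the integers with $i\equiv j\pmod{d-3}$; for $d=4$ this is no restriction.
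\begin{enumerate}
\item The group $\pi_jT$ has a direct summand
\[
\bigoplus_{0\leq 2i\leq j-1}(\pi_i^s)^\infty,
\]
obtained from grasper families of circles.
\item The cokernel $\pi_j\cK_S$ of $trade$ has a direct summand
\[
\bigoplus_{0\leq 2i\leq j-2}(\pi_i^s)^\infty,
\]
obtained from barbell families of diffeomorphisms of $S^1\tm D^{d-1}$.
\end{enumerate}
\end{mainthm}

For instance, when $d=4$ the group $\pi_3T$ has a summand $(\Z\oplus\Z/2)^\infty$, and $\pi_7T$ has a summand $(\Z\oplus\Z/2\oplus\Z/24)^\infty$. By contrast, the torsion of $\pi_1T$ is a single $\Z/2$.

\begin{cor}\label{cor}
Let $d=4$.
\begin{enumerate}
\item Every $\pi_jT$ with $j\geq1$ has a summand $\Z^\infty$, and $T$ has the rational homotopy type of $\prod_{j\geq1}K(\Q^\infty,j)$.
\item For every prime $p$, the group $(\Z/p)^\infty$ is a summand of $\pi_jT$ for all $j\geq2p$, and of $\pi_j\cK_S$ for all $j>2p$.
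\item For every $m\geq 2$, both $\pi_jT$ and $\pi_j\cK_S$ contain $(\Z/m)^\infty$ for all large $j$.
\end{enumerate}
Moreover, for any $d\geq4$ the torsion subgroups of $\pi_jT$ and $\pi_j\cK_S$ are infinitely generated for all large $j$.
\end{cor}

Let $\cP(X)$ denote the group of pseudo-isotopies of $X$ relative to the boundary.

\begin{mainthm}\label{C}
Regard the sum of the two groups of Theorem~\ref{B} as a subgroup of $\pi_{j-1}\Diffp(X)$. It lies in the image of $\pi_{j-1}\cP(X)$, and it maps isomorphically onto a direct summand of $\pi_{j-1}\Homeop(X)$. For the second group both statements also hold with $S^1\tm D^{d-1}$ in place of $X$.
\end{mainthm}

We do not determine the complements of these summands, so the integral groups $\pi_jT$ are not computed in full.

Let us compare with other work. For $d=4$, infinitely many mapping classes of $X$ that are pseudo-isotopic to the identity were first found by Singh~\cite{Si}, and Galvin and Nonino~\cite{GN} developed the analogous obstruction for homeomorphisms. The invariants $W_2$ and $W_3$ of Budney and Gabai~\cite{BG1} detect infinitely many families of arcs and circles in degrees $d-3$ and $2(d-3)$. The group $\pi_{d-3}\cK_S$ has infinite rank by~\cite{BG1,BG2,Wa}. For $d\geq6$, the rational homotopy of $\cK_S$ is known up to degree about $d$~\cite{FM}, and for even $d$ infinitely generated torsion was found below degree $d/2$ in~\cite{BRW}. For odd $d\geq5$, Irikura~\cite{Ir} obtained infinite rank in infinitely many degrees.

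Our families are variants of the graspers of Kosanovi\'c~\cite{K1,K2}, who related them to the Goodwillie--Weiss tower, and of the barbell families of~\cite{BG2}. The new ingredient is an elementary way of detecting them. We integrate the velocity of a circle against a $3r$-parameter family of partitions of unity, and obtain maps
\[
\Phi_a\colon\cE_c\longrightarrow\Omega^{3r}S^{dr}
\]
that make sense for merely continuous embeddings. The idea of refining higher linking numbers to homotopy groups of spheres goes back to Koschorke~\cite{Ko}. We evaluate $\Phi_a$ by resolving double points, as is done for Vassiliev classes in~\cite{CCL}.

\subsection*{Outline}
Theorem~\ref{A} is proved in Section~\ref{sec:split}. In Section~\ref{sec:inv} we define $\Phi_a$ and prove a skein relation for it. In Section~\ref{sec:classes} we construct the grasper and barbell families and prove Theorem~\ref{B} and Corollary~\ref{cor}. Section~\ref{sec:PI} contains the proof of Theorem~\ref{C}.

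\section{The splitting}\label{sec:split}

\subsection{The setup}
Write $B(N)=B\Diffp(N)$. A codimension zero embedding $N\to N'$ induces a map $B(N)\to B(N')$, whose homotopy class depends only on the isotopy class of the embedding. We use one letter for the embedding, this map, and its effect on homotopy groups. If $N$ is a product with an interval, stacking makes $B(N)$ a connected homotopy associative H-space. This applies to $D^d$, to $X$, and to
\[
X_c=X\cup\nu c\cong S^1\tm D^{d-1},\qquad X_S=X\cup\nu S\cong D^2\tm S^{d-2}.
\]
We need the following orientation preserving embeddings.
\begin{itemize}
\item The inclusions $f_c\colon X\to X_c$ and $f_S\colon X\to X_S$.
\item The inclusions $g_c\colon X_c\to D^d$ and $g_S\colon X_S\to D^d$. Here $D^d$ is obtained from $S^d$ by deleting the part of $\nu S$, respectively $\nu c$, over one hemisphere. They exhibit $X_c$ as the exterior of a trivial $(d-2)$-disk, and $X_S$ as the exterior of a trivial arc.
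\item The embedding $\sigma_c\colon X_c\to X$ that shrinks the factor $D^{d-1}$ into a small disk in $S^{d-2}\tm I$, and the embedding $\sigma_S\colon X_S\to X$ that shrinks $D^2$ into a small disk in $S^1\tm I$.
\item An embedding $\iota$ of $D^d$ into any of these manifolds.
\end{itemize}
The sections $\sigma_c$ and $\sigma_S$ are those used for mapping class groups in~\cite{FGHK}, following~\cite{KT}.

\begin{lem}\label{L:rel}
The following identities hold on homotopy groups:
\begin{gather*}
f_c\sigma_c=1,\quad f_S\sigma_S=1,\quad g_c\iota=g_S\iota=1,\\
g_cf_c=g_Sf_S,\qquad f_c\sigma_S=\iota g_S,\qquad f_S\sigma_c=\iota g_c.
\end{gather*}
\end{lem}
\begin{proof}
The identities in the first line hold up to isotopy. The group $\Diffp(D^d)$ is equivalent to the fiber of the evaluation map from $\Diff^+(S^d)$ to the oriented frame bundle $SO(d+1)$, which has a section. Hence $B(D^d)\to B\Diff^+(S^d)$ is injective on homotopy groups. Composing it with $g_cf_c$ or with $g_Sf_S$ gives the map induced by $X\subset S^d$, so $g_cf_c=g_Sf_S$.

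The image of $f_c\sigma_S$ lies in a ball, so $f_c\sigma_S=\iota z$ for some homomorphism $z$. Then $z=g_cf_c\sigma_S=g_Sf_S\sigma_S=g_S$. The last identity is symmetric.
\end{proof}

\subsection{The proof of Theorem~\ref{A}}
The Cerf--Palais fibration theorem gives homotopy fiber sequences
\begin{align*}
\cE_c&\xrightarrow{\delta_c}B(X)\xrightarrow{f_c}B(X_c), & \cK_S&\to B(X_c)\xrightarrow{g_c}B(D^d),\\
\cE_S&\xrightarrow{\delta_S}B(X)\xrightarrow{f_S}B(X_S), & \cK_c&\to B(X_S)\xrightarrow{g_S}B(D^d).
\end{align*}
Indeed, the four projections have homotopy sections, so the fibers are connected. For the same reason their homotopy groups are the kernels of the projections.

Multiplication is a weak equivalence $\cK_S\tm B(D^d)\to B(X_c)$. Inverting it gives a map $\kappa_S\colon B(X_c)\to\cK_S$ that induces $1-\iota g_c$. Define $\kappa_c\colon B(X_S)\to\cK_c$ in the same way, and let $T$ be the homotopy fiber of
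\[
\Psi=(\kappa_cf_S,\ \kappa_Sf_c,\ g_cf_c)\colon B(X)\longrightarrow\cK_c\tm\cK_S\tm B(D^d).
\]
By Lemma~\ref{L:rel}, the product of the maps $\sigma_S|_{\cK_c}$, $\sigma_c|_{\cK_S}$ and $\iota$ is right inverse to $\Psi$ on homotopy groups. Multiplication therefore gives the stated decomposition of $B(X)$. In particular $T$ is a retract of an H-space, hence an H-space.

The lemma also gives $\pi_*T=\ker f_c\cap\ker f_S$, as well as
\[
\ker f_c=\pi_*T\oplus\sigma_S(\pi_*\cK_c),\qquad \ker f_S=\pi_*T\oplus\sigma_c(\pi_*\cK_S).
\]
So the composites $\cE_c\to B(X)\to T\tm\cK_c$ and $\cE_S\to B(X)\to T\tm\cK_S$ are weak equivalences.\qed

\subsection{Consequences}
Call a family in $\cE_c$ \emph{local} if it is obtained by re-embedding the part of $\nu c$ in a slab $J\tm D^{d-1}$ within that slab, for a fixed proper interval $J\subset S^1$.

\begin{lem}\label{L:local}
The component of $x\in\pi_j\cE_c\subset\pi_jB(X)$ in $\pi_jT$ is $x-\sigma_Sf_Sx$. The class $\sigma_Sf_Sx\in\pi_j\cE_c$ is represented by a local family.
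\end{lem}
\begin{proof}
The first claim follows from the proof above. The image of $\sigma_S$ lies in $X'=X\cap(J\tm D^{d-1})$ for some $J$, so $\sigma_Sf_Sx$ comes from a class $x'\in\pi_jB(X')$. This class dies in $X_c$. As $\iota$ is injective, it already dies in the ball $J\tm D^{d-1}$. Hence it comes from the homotopy fiber of $B(X')\to B(J\tm D^{d-1})$, which is a space of framed arcs in the slab.
\end{proof}

\section{The invariants}\label{sec:inv}

\subsection{Partitions of unity}
Let $e=(1,0,\dots,0)\in\R^d$ and $X_c\subset S^1\tm\R^{d-1}=\R^d/\Z e$. A \emph{loop of degree $m$} is a continuous map $\R/\Z\to\R^d/\Z e$ whose lifts $K\colon\R\to\R^d$ satisfy $K(s+1)=K(s)+me$. Loops carry the uniform topology. An \emph{arc} is an interval $J=[s,s']$ with $s\leq s'\leq s+1$, taken up to integer shifts. Its \emph{increment} is $K(J)=K(s')-K(s)$.

Let $a=(a_0,\dots,a_r)\in\Z^{r+1}$. For $C\subset\{0,\dots,r\}$ put $a_C=\sum_{i\in C}a_i$, and let $|a|=a_0+\dots+a_r$. We call $C$ \emph{proper} if neither $C$ nor its complement is empty.

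\begin{defn}
Let $\cL_a$ be the space of loops $K$ of degree $|a|$ such that $K(J)\neq a_Ce$ for all arcs $J$ and all proper $C$. Let $\cI$ be the space of injective loops of degree one.
\end{defn}

The equation $K(J)=a_Ce$ is unchanged if both $J$ and $C$ are replaced by their complements. The only increments of a loop in $\cI$ that lie in $\Z e$ are $0$ and $e$. So $\cI\subset\cL_a$ whenever $|a|=1$ and $a_C\neq0$ for all proper $C$. Forgetting the framing maps $\cE_c$ to $\cI$.

For a function $\phi$ of bounded variation on $\R/\Z$, let $\int\phi\,dK\in\R^d$ be the Stieltjes integral over one period. Then $\int1_J\,dK=K(J)$. For loops of equal degree, integration by parts gives
\begin{equation}\label{eq:BV}
\Big|\int\phi\,dK-\int\phi\,dK'\Big|\leq\Var(\phi)\,\|K-K'\|_\infty .
\end{equation}
Approximating $K$ by smooth loops, we see that $\int\phi\,dK$ is jointly continuous in $K$ and in $\phi\in L^1$, as long as $\Var(\phi)$ stays bounded.

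Let $V\cong\R^3$ be the span of the functions $1$, $\cos2\pi s$, $\sin2\pi s$. A nonzero element of $V$ has at most two zeros on the circle. For $v=(v_1,\dots,v_r)\in V^r$ put $v_0=0$ and
\[
\phi_i=\frac{\exp v_i}{\sum_{l=0}^r\exp v_l},\qquad F_i(K,v)=\int\phi_i\,dK-a_ie\qquad(0\leq i\leq r).
\]
For $K$ of degree $|a|$ we have $\sum_iF_i=0$, and we set $F=(F_1,\dots,F_r)\in\R^{dr}$.

The variation of $\phi_i$ is bounded independently of $v$. Indeed, let $\chi(q)=1/(1+\exp(-q))$. Then $\phi_i\phi_l\leq\chi'(v_i-v_l)$ for $l\neq i$, so
\[
|\phi_i'|=\Big|\sum_{l\neq i}\phi_i\phi_l\,(v_i-v_l)'\Big|\leq\sum_{l\neq i}\big|(\chi\circ(v_i-v_l))'\big|.
\]
Each $\chi\circ(v_i-v_l)$ takes values in $(0,1)$ and is monotone on two complementary arcs. Hence $\Var(\phi_i)\leq2r$.

Let $\overline V=V\cup S^2$ be the radial compactification. The next lemma is the key observation.

\begin{lem}\label{L:limit}
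Let $K_n\to K$ be loops of degree $|a|$, and let $v^n\in V^r$ satisfy $F(K_n,v^n)\to0$. Suppose that all differences $v_i^n-v_l^n$ converge in $\overline V$. Put $i$ and $l$ in the same \emph{cluster} if the limit lies in $V$. If there is more than one cluster, then for at least two clusters $C$ there is an arc $J$ with $K(J)=a_Ce$.
\end{lem}
\begin{proof}
If $i$ and $l$ lie in different clusters, let $u_{il}\in S^2\subset V$ be the limiting direction. Then $v_i^n(s)-v_l^n(s)$ tends to $+\infty$ where $u_{il}(s)>0$, and to $-\infty$ where $u_{il}(s)<0$. The zeros of all the $u_{il}$ cut the circle into finitely many intervals. On each of them one cluster $C$ dominates the others, so $\sum_{i\in C}\phi_i^n\to1$ there. Color the interval by $C$, and merge adjacent intervals of the same color. The cyclic pattern $C,C',C,C'$ with $C\neq C'$ does not occur, even as a subsequence, since some $u_{il}$ would then have four zeros.

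We claim that at least two clusters occupy a single arc, which may be empty or the whole circle. This is clear if no color is repeated. Otherwise a repeated color has at least two gaps between consecutive occurrences. A color seen in one gap is seen nowhere outside it. Passing to an innermost gap, we find in each of the two gaps a color that occurs only once. This proves the claim.

If $C$ occupies the arc $J$, then $\sum_{i\in C}\phi_i^n\to1_J$ in $L^1$, with bounded variation. Therefore $0=\lim\sum_{i\in C}F_i(K_n,v^n)=K(J)-a_Ce$.
\end{proof}

In particular, if $K_n\to K\in\cL_a$ and $v^n\to\infty$, then $|F(K_n,v^n)|$ is eventually bounded away from zero. So the following formula extends continuously to the one-point compactifications of $V^r$ and $\R^{dr}$.

\begin{defn}
Define $\Phi_a\colon\cL_a\to\Omega^{3r}S^{dr}$ by $\Phi_a(K)(v)=(1+|v|)\,F(K,v)$. We also write
\[
\Phi_a\colon\pi_j\cL_a\longrightarrow\pi_{j+3r}S^{dr}\longrightarrow\pi^s_{j-r(d-3)}
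\]
for the induced homomorphism. For a family $B\to\cL_a$ over a closed oriented manifold of dimension $r(d-3)$, let $\deg_a$ be the degree at $0$ of $F\colon B\tm V^r\to\R^{dr}$.
\end{defn}

The number $\deg_a$ is the degree of the adjoint map $B_+\wedge S^{3r}\to S^{dr}$, so it defines a homomorphism $H_{r(d-3)}(\cL_a)\to\Z$. For $r=0$ its value on a point is $1$.

\begin{lem}\label{L:vanish}
Fix $r\geq1$, and consider those $a$ with $|a|=1$ and $a_C\neq0$ for all proper $C$. The map $\Phi_a$ is null-homotopic on every local family. On a given compact family in $\cI$ it is null-homotopic for all but finitely many $a$.
\end{lem}
\begin{proof}
The linear homotopy from a local family to $c$ only creates double points within the slab. Their increments are $0$ and $e$, so the homotopy stays in $\cL_a$.

On a compact family the integrals $\int\phi_i\,dK$ are uniformly bounded, by~\eqref{eq:BV}. If some $a_i$ exceeds this bound in absolute value, then $F$ has no zeros. The based maps that miss $0$ form a contractible subspace of $\Omega^{3r}S^{dr}$.
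\end{proof}

\subsection{A skein relation}
If $K(J)\in\Z e$, we can \emph{stop} $K$ along $J$. The result is the loop that is constant on $J$ and agrees with $K$, as a map to $\R^d/\Z e$, outside of $J$.

\begin{prop}\label{P:skein}
Let $r\geq1$, let $B$ be a closed oriented manifold of dimension $(r-1)(d-3)$, and let $K_{u,b}$, for $(u,b)\in D^{d-2}\tm B$, be a family of loops of degree $|a|$. Suppose that there are an interior point $u_0$ and an arc $J_0$, of length strictly between $0$ and $1$, with the following properties.
\begin{enumerate}
\item For proper $C$, the equation $K_{u,b}(J)=a_Ce$ holds exactly when $u=u_0$ and $(J,C)$ is $(J_0,\{r\})$ or the complementary pair.
\item Near $(u_0,J_0)$ the map $(u,J)\mapsto K_{u,b}(J)\in\R^d$ is independent of $b$, and is a local homeomorphism.
\end{enumerate}
Let $K'_b$ be $K_{u_0,b}$ stopped along $J_0$, and let $a'=(a_0,\dots,a_{r-1})$. Then $K'_b\in\cL_{a'}$, and
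\[
\deg_a\big(K|_{S^{d-3}\tm B}\big)=\pm\deg_{a'}(K').
\]
\end{prop}
\begin{proof}
Suppose that $K'_b(J)=a_Ce$, with $C$ proper in $\{0,\dots,r-1\}$. If an endpoint of $J$ lies in the interior of $J_0$, move it to the initial point of $J_0$; this does not change the increment. Now $K_{u_0,b}(J)$ equals $a_Ce$ or $a_{C\cup\{r\}}e$, and both are excluded by (1). So $K'_b\in\cL_{a'}$.

For $v_r\in S^2=\partial\overline V$ let $J(v_r)$ be the closure of $\{v_r>0\}$, regarded as an arc. As the last coordinate of $v$ tends to such a point, $\phi_r$ tends to $1_{J(v_r)}$ in $L^1$. The other $\phi_i$ tend to $1-1_{J(v_r)}$ times the partition of unity defined by $v_0,\dots,v_{r-1}$. Hence $F$ extends continuously to the $(dr+1)$-manifold
\[
N=D^{d-2}\tm B\tm V^{r-1}\tm\overline V.
\]
We claim that its zero set is compact. If not, there is a sequence with $F\to0$ along which $(v_1,\dots,v_{r-1})\to\infty$; after a perturbation we may assume that $v_r\in V$. Pass to a subsequence as in Lemma~\ref{L:limit}. By (1), the two clusters given by that lemma are $\{r\}$ and $\{0,\dots,r-1\}$. But then $v_1,\dots,v_{r-1}$ stay bounded, a contradiction.

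Consequently $F|_{\partial N}$ has degree zero at $0$. The face $u\in S^{d-3}$ contributes $\pm\deg_a(K|_{S^{d-3}\tm B})$. On the face $v_r\in S^2$ we have $F_r=K_{u,b}(J(v_r))-a_re$, which vanishes only if $u=u_0$ and $J(v_r)=J_0$. There is a unique such $v_r$, and near it the endpoints of $J(v_r)$ are coordinates on $S^2$. By (2) we can use $F_r$ as a coordinate in place of $(u,v_r)$. So this face contributes, up to sign, the degree of $(F_1,\dots,F_{r-1})$ on $\{F_r=0\}=B\tm V^{r-1}$. This is $\deg_{a'}(K')$.
\end{proof}

\subsection{Scanning}
To apply $\Phi_a$ to automorphisms of $X_c$ we use the scanning construction of~\cite{BG1}. Write $X_c=S^1\tm D^{d-2}\tm I$ and $\Sigma=\{0\}\tm D^{d-2}\tm I$. Close up $\Sigma$ by a band that lies outside of $X_c$ and goes once around $S^1$. This gives a family $\ell_y\in\cI$, for $y\in D^{d-2}$, such that $\ell_y$ meets $X_c$ in $\{0\}\tm\{y\}\tm I$.

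For $\varphi\in\Homeop(X_c)$, extended by the identity, the families $\varphi\circ\ell_y$ and $\ell_y$ agree over $\partial D^{d-2}$. Their difference defines a map $\Homeop(X_c)\to\Omega^{d-2}\cI$, and so for $j\geq2$ a homomorphism
\[
\scan\colon\pi_{j-1}\Homeop(X_c)\longrightarrow\pi_{j+d-3}\,\cI .
\]
It vanishes on the image of $\iota$, because the ball can be chosen disjoint from $\Sigma$.

\section{The classes}\label{sec:classes}

\subsection{Models}
We first choose the vectors $a$. Partition the primes into infinite sets $P_1,P_2,\dots$. Let $\cA_1$ consist of the vectors $(1-4q,4q)$ with $q\in P_1$. For $r\geq2$ let $\cA_r$ consist of the vectors
\[
a_0=2,\qquad a_i=2^{i+1}q\quad(1\leq i<r),\qquad a_r=-1-(a_1+\dots+a_{r-1}),
\]
with $q\in P_r$. Put $\cA=\bigcup_r\cA_r$. Every $a\in\cA$ has $|a|=1$ and $a_1=4q$.

\begin{lem}\label{L:arith}
Let $a\in\cA_r$.
\begin{enumerate}
\item The sums $a_C$ are pairwise distinct. In particular $\cI\subset\cL_a$.
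\item None of $-a_1,\dots,-a_r$ is of the form $a_C$.
\item If $a'\in\cA$ and $a'\neq a$, then neither $a_1$ nor $-a_1$ is of the form $a'_C$.
\end{enumerate}
\end{lem}
\begin{proof}
For $r=1$ the sums are $0,1,4q,1-4q$, and (1) and (2) are clear. For $r\geq2$ the residue of $a_C$ modulo $4$ determines $C\cap\{0,r\}$, and binary expansion determines the rest of $C$. The sums divisible by $4$ are nonnegative. The sums congruent to $1$ are at most $1$, whereas $-a_r>1$ is congruent to $1$. This gives (2). For every $r$, the sums divisible by $4$ are divisible by $4q$, which gives (3).
\end{proof}

Let $H_1,\dots,H_r$ be small disjoint round disks in the interior of $D^{d-1}$, and let $Y_r$ be the complement of their interiors. We view $Y_r$ as a thickening of the union of $r$ spheres $S_i$ parallel to $\partial H_i$, the \emph{leaves}, and $r$ arcs joining a common center to the leaves, the \emph{bars}. The midpoint of a bar divides it into an \emph{inner} and an \emph{outer} half. We fix a \emph{root}: it is the center if $r=1$, and a point on the outer half of the first bar if $r\geq2$.

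Let $x_i\in\pi_{d-2}Y_r$ be the class of $S_i$, and consider the Whitehead product
\[
w=[x_1,[x_2,\dots,[x_{r-1},x_r]\dots]]\in\pi_{r(d-3)+1}Y_r ,
\]
where $w=x_1$ if $r=1$. It dies in $Y_r\cup H_i$ for each $i$. Let $h\colon\pi_{m+1}Y_r\to H_m(\Omega Y_r)$ be the Hurewicz map of the loop space. By the theorems of Bott--Samelson and Samelson (see~\cite{Wh}), $H_*(\Omega Y_r)$ is the tensor algebra on the classes $y_i=h(x_i)$, and $h$ takes Whitehead products to graded commutators, up to sign. So every monomial of $h(w)$ contains each letter once, and $y_1y_2\cdots y_r$ has coefficient $\pm1$.

\begin{defn}
Let $a\in\cA_r$. An \emph{$a$-wheel} is an immersion $G$ of $I\tm D^{d-1}$ in the interior of $X_c$, whose only overlaps are the following. For each $i\in\Z/r$, a short middle segment of the thickened bar $i+1$ runs through $G(I\tm H_i)$, parallel to the factor $I$ and away from $I\tm\partial H_i$. If $\widetilde G$ is a lift to $\R^d$, and a point $x'$ of that segment has the same image as $x\in I\tm H_i$, then we require
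\begin{equation}\label{eq:hol}
\widetilde G(x')-\widetilde G(x)=a_ie .
\end{equation}
\end{defn}

Thus $G$ embeds $I\tm Y_r$, and each leaf is a meridian of the next bar. For $r=1$ this is the self-referential grasper that appears in~\cite{FGHK}. To construct a wheel, embed the bars so that bar $i$ ends on the boundary of a small normal disk to bar $i+1$ at its midpoint, and thicken. If these disks avoid $\Sigma$, and the inner and outer halves of bar $i$ have intersection numbers $m_i$ and $n_i$ with $\Sigma$, then
\begin{equation}\label{eq:wind}
a_i=m_{i+1}-m_i-n_i .
\end{equation}
So $a$-wheels exist for every $a$.

\subsection{Grasper families}
Let $G$ be an $a$-wheel and $z$ a point on a bar, outside of the middle segments. Let $\ell\in\cI$ meet the image of $G$ only in the line $G(I\tm\{z\})$, which it traverses positively during a subinterval of $(0,1)$. For a loop $\gamma$ in $Y_r$ based at $z$, replace this line by $t\mapsto G(t,\gamma(t))$. We obtain a map
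\[
\lambda_z\colon\Omega Y_r\longrightarrow\cI .
\]

\begin{lem}\label{L:off}
If $a'\in\cA$ and $a'\neq a$, then $\Phi_{a'}\circ\lambda_z$ factors through $\Omega(Y_r\cup H_1)$.
\end{lem}
\begin{proof}
Use the same formula for loops $\gamma$ in $Y_r\cup H_1$. By~\eqref{eq:hol}, each double point cuts off an arc with increment $\pm a_1e$. By Lemma~\ref{L:arith}(3) the resulting loops lie in $\cL_{a'}$.
\end{proof}

\begin{prop}\label{P:deg}
Consider the homomorphism $\deg_a\circ\lambda_z\colon H_{r(d-3)}(\Omega Y_r)\to\Z$.
\begin{enumerate}
\item If $r\geq2$ and $z$ lies on the inner half of a bar, then it is zero.
\item If $z$ is the root, then it takes the value $\pm1$ on $y_1\cdots y_r$, and $0$ on all other orderings of these letters. Hence it takes the value $\pm1$ on $h(w)$.
\end{enumerate}
\end{prop}
\begin{proof}
A monomial of length $r$ is represented by a family over $(S^{d-3})^r$ in which $\gamma$ makes $r$ successive excursions, or \emph{fingers}. The finger for a letter $y_i$ has \emph{type} $i$. It runs along the bars from $z$ to $S_i$, describes a loop in $S_i$ called its \emph{tip}, and returns. Only the tip depends on the parameter $u\in S^{d-3}$ of this finger, and it sweeps out $S_i$ once. Extend the tip to $u\in D^{d-2}$ so that it sweeps out the ball bounded by $S_i$, and covers $H_i$ diffeomorphically.

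After a homotopy through injective loops, the $I$-coordinate is constant whenever a finger passes through a middle segment. Each passage through the middle of bar $i+1$ then crosses $G(I\tm H_i)$ in a line $G(I\tm\{z'\})$. We say that this passage \emph{pierces} $H_i$.

Let the parameter of one finger, of type $i$, range over $D^{d-2}$. Arcs with no endpoint in its tip keep their increments. The moving tip meets each passage that pierces $H_i$ once and transversely, and it meets nothing else. If the passage comes before the tip, the arc between them has increment $-a_ie$ by~\eqref{eq:hol}, and this is allowed in $\cL_a$ by Lemma~\ref{L:arith}(2). If the passage comes after the tip, the increment is $a_ie$. In particular:
\begin{itemize}
\item[($*$)] If no later passage pierces $H_i$, then the family extends over $D^{d-2}$ within $\cL_a$, and its degree is zero.
\end{itemize}

In case (1) a finger of type $i$ pierces only $H_{i-1}\neq H_i$. So ($*$) applies to the last finger.

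In case (2), for $r\geq2$, the finger of type $1$ pierces nothing. On its way out, the finger of type $i\geq2$ pierces first $H_r$ and then $H_{i-1}$. For $r=1$ the only finger pierces $H_1$. Thus, for all $r$, the finger of type $i$ pierces $H_i$ exactly when $i=r$.

We remove the fingers one at a time, starting with the last. At stage $m$, where $m$ descends from $r$ to $0$, we have the following situation.
\begin{itemize}
\item The monomial ends in $y_{m+1}\cdots y_r$. The parameters of these fingers have been fixed, and the loops have been stopped along some arcs.
\item The resulting family lies in $\cL_{(a_0,\dots,a_m)}$, and up to sign it has the same degree as the original one.
\item The loops are unchanged before the tip of type $m+1$. After that tip they pierce none of $H_1,\dots,H_m$.
\end{itemize}
At stage $r$ nothing has been changed. At stage $m\geq1$, let $i\leq m$ be the type of the last remaining finger. Its tip and all passages that pierce $H_i$ precede the stopped arcs, so the discussion above remains valid for $(a_0,\dots,a_m)$. A later passage that pierces $H_i$ belongs either to the return of this finger or, if $m<r$, to the way out of the finger of type $m+1$.

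If $i<m$ there is no such passage, and the degree is zero by ($*$). If $i=m$ there is exactly one. In that case Proposition~\ref{P:skein} applies, by Lemma~\ref{L:arith}(1) and transversality, and it stops the loops along the arc from the tip to that passage. For $m\geq2$ this arc contains the return passage through $H_{m-1}$. So we have reached stage $m-1$.

Stage $0$ is reached exactly for the monomial $y_1\cdots y_r$, and there the degree is $1$.
\end{proof}

Now let $z$ be the root. After an isotopy of $G$ we may take $\ell=c$, with $\nu c$ meeting the wheel in $G(I\tm H_0)$ for a small disk $H_0$ around $z$. We use smooth loops $\gamma$ that are constant near their ends and stay away from $\partial Y_r$; this does not change the homotopy type of $\Omega Y_r$. Translating $H_0$ along $\gamma$ then lifts $\lambda_z$ to $\cE_c$.

\begin{defn}
For $a\in\cA_r$ and $n=r(d-3)$, the \emph{grasper family} is
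\[
\lambda^a=\lambda_z\circ\Omega w\colon\ \Omega S^{n+1}\longrightarrow\cE_c .
\]
\end{defn}

Proposition~\ref{P:deg}(2) and Lemma~\ref{L:off} give the following.

\begin{cor}\label{C:grasper}
The restriction of $\Phi_a\circ\lambda^a$ to $S^n\subset\Omega S^{n+1}$ is a generator of $\pi_n\Omega^{3r}S^{dr}\cong\Z$. For $a'\neq a$ in $\cA$, the map $\Phi_{a'}\circ\lambda^a$ is null-homotopic.
\end{cor}

\subsection{Barbell families}
Let $r\geq2$ and $n=(r-1)(d-3)$, and assume $n\geq2$. Translate the disk $H_1$ inside of $Y_r\cup H_1$ along the class
\[
w'=[x_2,\dots,[x_{r-1},x_r]\dots]\in\pi_{n+1}(Y_r\cup H_1).
\]
The complements of the translated disks form a $Y_r$-bundle $E\subset S^{n+1}\tm(Y_r\cup H_1)$ with trivialized boundary. Looping its classifying map twice gives
\[
\Omega^2S^{n+1}\longrightarrow\Omega\Diffp(Y_r)\longrightarrow\Diffp(I\tm Y_r),
\]
where the second map sends a loop $\psi_t$ to $(t,y)\mapsto(t,\psi_t(y))$. For $r=2$ this is a barbell family in the sense of~\cite{BG2}.

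Let $\Delta\subset Y_r$ be a $(d-2)$-disk that is a cross-section of a bar. A class $x\in\pi_{j+1}S^{n+1}$ determines a based family $\psi\colon S^j\to\Diffp(Y_r)$. The map $S^j\tm\Delta\to Y_r$, $(b,y)\mapsto\psi_b(y)$, agrees with the projection on $\{*\}\tm\Delta\cup S^j\tm\partial\Delta$. Denote their difference class by
\[
\xi_\Delta(x)\in\pi_{j+d-2}Y_r=\pi_{j+d-3}\Omega Y_r .
\]

\begin{lem}\label{L:var}
Every class $\xi_\Delta(x)$ dies in $Y_r\cup H_1$. If $\Delta$ is a cross-section of the first bar and $x$ generates $\pi_{n+1}S^{n+1}$, then $h(\xi_\Delta(x))=\pm h(w)$.
\end{lem}
\begin{proof}
Filling in $H_1$ makes $E$ trivial relative to the remaining boundary. This proves the first claim.

Let $\theta_0$ and $\theta_1$ be the sections of $E$ given by a point of $\partial D^{d-1}$ and a point of $\partial H_1$. Note that $E$ is simply connected and that $\pi_*Y_r\to\pi_*E$ is injective. The class $x_1$ is represented by the union of $\Delta$ and a disk in $\partial D^{d-1}$; view it as a map $(D^{d-2},\partial)\to(Y_r,*)$. Combining it with the characteristic map $D^{n+1}\tm Y_r\to E$ gives a map $D^{n+1}\tm D^{d-2}\to E$. On the boundary this differs from the Whitehead product $[\theta_0,x_1]$ only over $S^n\tm\Delta$, and the difference is $\xi=\xi_\Delta(x)$. Hence $\xi=\pm[\theta_0,x_1]$.

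On the other hand $[\theta_1,x_1]=0$, since the two classes are the factors of the boundary component $S^{n+1}\tm\partial H_1$. So $\xi=\pm[x_1,\mu]$, where $\mu=\theta_1-\theta_0\in\pi_{n+1}Y_r$. Projecting $E$ to $Y_r\cup H_1$ shows that $\mu$ maps to $w'$. If we fill in $H_i$ with $i\geq2$, then $w'$ becomes trivial, the two sections become homotopic, and $\mu$ dies. Thus every monomial of $h(\mu)$ contains each of $y_2,\dots,y_r$. It has length $r-1$, so it does not contain $y_1$. Therefore $h(\mu)=h(w')$ and $h(\xi)=\pm h(w)$.
\end{proof}

Let $a\in\cA_r$. Since $a_1+\dots+a_r=-1$, we can solve~\eqref{eq:wind} with $n_1=1$ and all other $n_i=0$. So there is an $a$-wheel $G$ whose bars cross $\Sigma$ at the root and otherwise only in their inner halves. By an isotopy near the crossings, we arrange that $\Sigma$ meets the wheel in small product boxes $G(I\tm\Delta)$ with disjoint projections to $D^{d-2}$. We also arrange that the lines $G(I\tm\{z\})$, for $z\in\Delta$, run positively along the loops $\ell_y$.

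\begin{defn}
The \emph{barbell family} is the composite
\[
\beta^a\colon\Omega^2S^{n+1}\longrightarrow\Diffp(I\tm Y_r)\xrightarrow{\ G\ }\Diffp(X_c).
\]
\end{defn}

\begin{prop}\label{P:barbell}
The homomorphism $\Phi_a\circ\scan\circ\beta^a$ sends a generator of $\pi_{n-1}\Omega^2S^{n+1}$ to $\pm1\in\pi_0^s$. For $a'\neq a$ in $\cA$, the homomorphism $\Phi_{a'}\circ\scan\circ\beta^a$ vanishes in all degrees.
\end{prop}
\begin{proof}
A loop $\ell_y$ moves only if it passes through one of the boxes. In that case its line $G(I\tm\{z\})$ is replaced by $t\mapsto G(t,\psi_t(z))$. The corresponding parameters $y$ form disjoint subdisks of $D^{d-2}$, one for each box. Hence
\[
\scan(\beta^a(x))=\sum_\Delta\pm\lambda_{z(\Delta)}\big(\xi_\Delta(x)\big),
\]
where $z(\Delta)$ is the center of $\Delta$. Let $x$ be the generator and apply $\deg_a$. The boxes on inner halves contribute $0$, by Proposition~\ref{P:deg}(1). The box at the root contributes $\pm1$, by Proposition~\ref{P:deg}(2) and Lemma~\ref{L:var}. For $a'\neq a$ and any $x$, each term is killed by $\Phi_{a'}$, by Lemmas~\ref{L:off} and~\ref{L:var}.
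\end{proof}

\subsection{Completing the proof of Theorem~\ref{B}}\label{ss:B}
By the Freudenthal theorem, stabilization $\pi_{m+i}S^m\to\pi_i^s$ is surjective for $m\geq i+1$ and bijective for $m\geq i+2$.

(1) For each $i$ in the stated range write $n=j-i=r(d-3)$, so that $n\geq i+1$. Then $\pi_j\Omega S^{n+1}=\pi_i^s$, and $\pi_jS^n$ maps onto this group. For each $a\in\cA_r$ consider
\[
\pi_i^s=\pi_j\Omega S^{n+1}\xrightarrow{\ \lambda^a\ }\pi_j\cE_c\xrightarrow{\ 1-\sigma_Sf_S\ }\pi_jT.
\]
Summing over $i$ and $a$, we get a homomorphism to $\pi_jT$ from the group $\Pi$ displayed in part (1). In the other direction, the maps $\Phi_a$ define a homomorphism $\pi_jT\subset\pi_j\cE_c\to\Pi$. It lands in the direct sum by Lemma~\ref{L:vanish}, since only finitely many $r$ are involved.

The correction term $\sigma_Sf_S$ does not affect $\Phi_a$, by Lemmas~\ref{L:local} and~\ref{L:vanish}. By Corollary~\ref{C:grasper} the composite $\Pi\to\Pi$ is diagonal. Each diagonal entry restricts to $\pm$ stabilization on $\pi_jS^n$, so it equals $\pm1$. Hence $\Pi$ is a direct summand.

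(2) Now write $n=j-i=(r-1)(d-3)$, so that $n\geq i+2$. Then $\pi_{j-1}\Omega^2S^{n+1}=\pi_i^s$, and $\pi_{j-1}S^{n-1}$ maps onto this group. For $a\in\cA_r$ consider
\[
\pi_i^s\xrightarrow{\ \beta^a\ }\pi_{j-1}\Diffp(X_c)=\pi_jB(X_c)\xrightarrow{\ 1-\iota g_c\ }\pi_j\cK_S .
\]
Recall that $\scan\circ\iota=0$, and that $\Phi_a\circ\scan$ is induced by a map of spaces. The argument of (1) now applies, with $\Phi_a\circ\scan$ in place of $\Phi_a$, and Proposition~\ref{P:barbell} in place of Corollary~\ref{C:grasper}.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
The facts about stable stems used below can be found in~\cite[\S\S1.1, 1.5, 4.4]{Ra}.

For (1) take $i=0$. The homotopy groups of $T$ are countable, and a connected H-space is rationally a product of Eilenberg--Mac\,Lane spaces.

For (2), the $p$-primary part of $\pi_{2p-3}^s$ is $\Z/p$. For every $m\geq3$ it is generated by the stabilization of an element of order $p$ in $\pi_{m+2p-3}S^m$. Restrict the maps in the preceding proof to these elements, with $m=n$ for graspers and $m=n-1$ for barbells. Then project the values of $\Phi_a$ to the $p$-primary part.

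Part (3) holds because the image of the $J$-homomorphism contains elements of every finite order.

For the last statement it suffices to find a nonzero positive stem in each residue class modulo $d-3$. Choose a prime $p>d$ with $p\equiv-1\pmod{d-3}$. Toda's elements $\alpha_1$ and $\beta_1$ lie in the stems $2p-3\equiv-5$ and $2p(p-1)-2\equiv2$. The products $\beta_1^m$ and $\alpha_1\beta_1^m$ are nonzero for $1\leq m<p$, and their stems cover all residue classes.
\end{proof}

\section{Pseudo-isotopies and homeomorphisms}\label{sec:PI}

\subsection{Unlinking in one dimension higher}

\begin{lem}\label{L:PI}
Let $Q\subset Q^+$ and $N$ be compact $d$-manifolds, and $G\colon Q\to N$ an embedding. Suppose that $G\tm\mathrm{id}\colon Q\tm I\to N\tm I$ is isotopic, through codimension zero embeddings, to one that extends to an embedding of $Q^+\tm I$. If $x\in\pi_{j-1}\Diffp(Q)$ dies in $Q^+$, then $G(x)$ lifts to $\pi_{j-1}\cP(N)$.
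\end{lem}
\begin{proof}
For $j\geq2$ the obstruction to lifting is the connecting homomorphism $\partial$ of the fiber sequence
\[
\Diffp(N\tm I)\to\cP(N)\to\Diffp(N).
\]
It is natural for codimension zero embeddings, so $\partial G(x)=(G\tm\mathrm{id})(\partial x)$. By assumption $G\tm\mathrm{id}$ factors through $\pi_{j-2}\Diffp(Q^+\tm I)$, where $\partial x$ dies.

For $j=1$ argue in the same way, with $\partial\varphi$ defined as the manifold $N\tm I$ with its boundary marked by $\varphi$ on the top and by the identity elsewhere. This is diffeomorphic to the standard marked cylinder exactly when $\varphi$ is pseudo-isotopic to the identity. The manifold $\partial G(x)$ is obtained from $N\tm I$ by replacing an interior copy of $Q\tm I$ with $\partial x$. The result depends only on the isotopy class of that copy, and the replacement is trivial inside of $Q^+\tm I$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{C}}
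For a grasper family let $N=X$ and $Q=I\tm(Y_r\setminus\operatorname{int}H_0)$. For a barbell family let $N=X_c$ and $Q=I\tm Y_r$. In both cases let $Q^+=Q\cup(I\tm H_1)$.

Our classes come from $\pi_{j-1}\Diffp(Q)$; for graspers this follows by performing the isotopy extension inside of $I\tm Y_r$. They die in $Q^+$, because $w$ and $E$ become trivial when $H_1$ is filled in.

The immersion $G|_{Q^+}$ has a single overlap, between $I\tm H_1$ and the middle segment of one bar. Choose a smooth function $\rho\colon Q^+\to[\frac15,\frac35]$ that equals $\frac15$ on the former and $\frac35$ on the latter. Then
\[
(x,\tau)\longmapsto\big(G(x),\ \rho(x)+\tau/5\big)
\]
embeds $Q^+\tm I$ in $N\tm I$. Its restriction to $Q\tm I$ is isotopic to $G\tm\mathrm{id}$, by linear interpolation of the last coordinate. So our classes lift to pseudo-isotopies, by Lemma~\ref{L:PI}. The operators $1-\sigma_Sf_S$, $1-\iota g_c$ and $\sigma_c$ preserve this property, since they are built from embeddings. This proves the assertions about pseudo-isotopies.

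It remains to extend the retractions of Section~\ref{ss:B} to homeomorphisms. Write $B^{\mathrm{top}}(N)=B\Homeop(N)$. The maps $\Phi_a\circ\scan$ are already defined on $\pi_jB^{\mathrm{top}}(X_c)$, which settles the assertion about $X_c$.

The homotopy fiber $\cE^{\mathrm{top}}$ of $f_c\colon B^{\mathrm{top}}(X)\to B^{\mathrm{top}}(X_c)$ is the homotopy quotient of $\Homeop(X_c)$ by $\Homeop(X)$. The assignment $\varphi\mapsto\varphi\circ c$ gives a map $\cE^{\mathrm{top}}\to\cI$, which is compatible with $\cE_c\to\cI$. As in the smooth case the homotopy groups are abelian and $f_c\sigma_c=1$. Hence $\pi_j\cE^{\mathrm{top}}=\ker f_c$, and we can define
\[
x\longmapsto\Big(\big(\Phi_a(x-\sigma_cf_cx)\big)_a,\ \big(\Phi_a\scan(f_cx)\big)_a\Big)
\]
on $\pi_jB^{\mathrm{top}}(X)$, with $a$ running over the two index sets of Section~\ref{ss:B}. By Lemma~\ref{L:vanish} this takes values in the direct sum of the two groups of Theorem~\ref{B}. The first of them lies in $\ker f_c$ and the second in the image of $\sigma_c$. So the map restricts to an automorphism of their sum, as required.\qed

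\begin{thebibliography}{FGHK}

\bibitem[BG1]{BG1} R.~Budney and D.~Gabai, \emph{Knotted 3-balls in $S^4$}, arXiv:1912.09029.

\bibitem[BG2]{BG2} R.~Budney and D.~Gabai, \emph{On the automorphism groups of hyperbolic manifolds}, arXiv:2303.05010.

\bibitem[BRW]{BRW} M.~Bustamante and O.~Randal-Williams, \emph{On automorphisms of high-dimensional solid tori}, Geom. Topol. \textbf{28} (2024).

\bibitem[CCL]{CCL} A.~Cattaneo, P.~Cotta-Ramusino and R.~Longoni, \emph{Configuration spaces and Vassiliev classes in any dimension}, Algebr. Geom. Topol. \textbf{2} (2002).

\bibitem[FGHK]{FGHK} E.~Fern\'andez, D.~T.~Gay, D.~Hartman and D.~Kosanovi\'c, \emph{Grasper families of spheres in $S^2\tm D^2$ and barbell diffeomorphisms of $S^1\tm S^2\tm I$}, arXiv:2412.07467.

\bibitem[FM]{FM} J.~Lobo Fernandes and S.~Mu\~noz-Ech\'aniz, \emph{Diffeomorphism groups of solid tori and the rational pseudoisotopy stable range}, arXiv:2602.08140.

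\bibitem[GN]{GN} D.~Galvin and I.~Nonino, \emph{Pseudo-isotopy versus isotopy for homeomorphisms of 4-manifolds}, arXiv:2506.11905.

\bibitem[Ir]{Ir} D.~Irikura, \emph{Infinite-dimensionality of the rational homotopy groups of the space of long embeddings of codimension 2}, arXiv:2606.01903.

\bibitem[K1]{K1} D.~Kosanovi\'c, \emph{Knotted families from graspers}, J. Topol. \textbf{17} (2024).

\bibitem[K2]{K2} D.~Kosanovi\'c, \emph{Dancing circles}, arXiv:2610.33867.

\bibitem[KT]{KT} D.~Kosanovi\'c and P.~Teichner, \emph{A new approach to light bulb tricks: disks in 4-manifolds}, Duke Math. J. \textbf{173} (2024).

\bibitem[Ko]{Ko} U.~Koschorke, \emph{A generalization of Milnor's $\mu$-invariants to higher-dimensional link maps}, Topology \textbf{36} (1997).

\bibitem[Ra]{Ra} D.~C.~Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem[Si]{Si} O.~Singh, \emph{Pseudo-isotopies and diffeomorphisms of 4-manifolds}, arXiv:2111.15658.

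\bibitem[Wa]{Wa} T.~Watanabe, \emph{Theta-graph and diffeomorphisms of some 4-manifolds}, arXiv:2005.09545.

\bibitem[Wh]{Wh} G.~W.~Whitehead, \emph{Elements of homotopy theory}, Grad. Texts in Math. 61, Springer, 1978.

\end{thebibliography}

\end{document}
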